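\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\R^n}
\newcommand{\sn}{{\mathbb S}^{n-1}}
\newcommand{\Kn}{{\mathcal K}^n}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\CV}{\operatorname{Conv}(\Rn)}
\newcommand{\mease}{{\mathcal M}_e(\sn)}
\newcommand{\sln}{\operatorname{SL}(n)}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oD}{\operatorname{D}}
\newcommand{\Ind}{\mathrm{I}}
\newcommand{\os}[1]{\langle #1\rangle}
\newcommand{\D}[1]{D^{#1}(\R)}
\newcommand{\eto}{\stackrel{epi}{\longrightarrow}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\title{A Short Proof of the Classification of\\ Minkowski Valuations on Convex Functions}
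\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The theorems of Colesanti, Ludwig and Mussnig that characterize the projection body, the difference body of the level set body and the LYZ measure on convex functions are derived from a single rescaling argument. No classification of valuations on convex bodies is used. The monotonicity assumption is shown to be redundant, and the planar case is included.
\end{abstract}

Affine constructions on convex bodies (non-empty, compact, convex sets in $\Rn$) often have counterparts for functions. Write $\Kn$ for the space of convex bodies and $h(K,z)=\max_{x\in K}x\cdot z$ for the support function of $K\in\Kn$. The \emph{projection body} $\Pi K$ and the \emph{difference body} $\oD K=K+(-K)$ satisfy
\begin{equation}\label{bodies}
h(\Pi K,z)=V_{n-1}(\proj_{z^\perp}K),\qquad h(\oD K,z)=V_1(\proj_{\R z}K)
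\end{equation}
for $z\in\sn$, where $V_k$ is $k$-dimensional volume and $\proj_E$ is orthogonal projection onto $E$. A projection body of Sobolev functions underlies Zhang's affine Sobolev inequality \cite{Zhang}. Lutwak, Yang and Zhang \cite{LYZ} obtained it from an even measure on the sphere, the \emph{LYZ measure}.

These constructions are valuations. A map $\oZ$ from a class of functions to an abelian semigroup is a \emph{valuation} if
$$
\oZ(u\vee v)+\oZ(u\wedge v)=\oZ(u)+\oZ(v)
$$
whenever $u$, $v$, their maximum $u\vee v$ and their minimum $u\wedge v$ belong to the class. For sets, one uses union and intersection instead. If the semigroup is $\Kn$ with Minkowski addition, $\oZ$ is a \emph{Minkowski valuation}. Ludwig characterized $\Pi$ and $\oD$ as Minkowski valuations \cite{Ludwig02,Ludwig05} and later treated Sobolev spaces \cite{Ludwig12}. Colesanti, Ludwig and Mussnig \cite{CLM} proved the corresponding theorems for convex functions. See \cite{Mussnig,HK} for related classifications on log-concave and on finite convex functions.

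This note gives a short and direct proof of the three theorems of \cite{CLM}, under weaker assumptions. Let $n\ge2$ throughout. Denote by $\CV$ the set of convex, lower semicontinuous functions $u:\Rn\to(-\infty,+\infty]$ with $u\not\equiv+\infty$ that are \emph{coercive}, meaning that $u(x)\to+\infty$ as $|x|\to\infty$. Continuity on $\CV$ refers to epi-convergence (see Section~\ref{prelim}). A map $\oZ$ on $\CV$ is \emph{translation invariant} if $\oZ(u(\cdot-x))=\oZ(u)$ for all $u$ and all $x\in\Rn$. A map $\oZ:\CV\to\Kn$ is \emph{$\sln$ contravariant}, respectively \emph{$\sln$ covariant}, if
$$
\oZ(u\circ\phi^{-1})=\phi^{-t}\oZ(u),\qquad\text{respectively}\qquad \oZ(u\circ\phi^{-1})=\phi\oZ(u),
$$
for all $u$ and all $\phi\in\sln$. It is \emph{decreasing} if $u\ge v$ implies $\oZ(u)\subseteq\oZ(v)$.

For $k\ge0$, let $\D{k}$ consist of the continuous, non-increasing functions $\zeta:\R\to[0,\infty)$ with $\int_0^\infty t^k\zeta(t)\d t<\infty$, and put $\zeta(+\infty)=0$. Following \cite{CLM}, define the \emph{projection body} of $\zeta\circ u$ for $\zeta\in\D{n-2}$, and its \emph{level set body} for $\zeta\in\D0$, by
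$$
h(\Pi\os{\zeta\circ u},z)=\int_0^\infty h(\Pi\{\zeta\circ u\ge s\},z)\d s,\qquad
h([\zeta\circ u],z)=\int_0^\infty h(\{\zeta\circ u\ge s\},z)\d s.
$$
Empty level sets always contribute zero to such integrals.

\begin{Theorem}\label{contra}
The continuous, $\sln$ contravariant, translation invariant Minkowski valuations $\oZ:\CV\to\Kn$ are precisely the maps
$$\oZ(u)=\Pi\os{\zeta\circ u}$$
with $\zeta\in\D{n-2}$. All of them are decreasing.
\end{Theorem}

\begin{Theorem}\label{co}
The continuous, $\sln$ covariant, translation invariant Minkowski valuations $\oZ:\CV\to\Kn$ are precisely the maps
$$\oZ(u)=\oD[\zeta\circ u]$$
with $\zeta\in\D{0}$. All of them are decreasing.
\end{Theorem}

The third result concerns the space $\mease$ of finite, even Borel measures on $\sn$. The LYZ measure $S(\os{\zeta\circ u},\cdot)$ and the notions used in the statement are defined in Section~\ref{examples}.

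\begin{Theorem}\label{measure}
The weakly continuous, translation invariant valuations $\oY:\CV\to\mease$ that are $\sln$ contravariant of degree $1$ are precisely the maps
$$\oY(u,\cdot)=S(\os{\zeta\circ u},\cdot)$$
with $\zeta\in\D{n-2}$. All of them are decreasing.
\end{Theorem}

\noindent
In \cite{CLM}, these statements are proved for $n\ge3$ and for valuations that are assumed to be monotone (decreasing or increasing). Theorems 1--3 of that paper are therefore special cases.

The proofs in \cite{CLM} start from the classifications on convex bodies of Ludwig \cite{Ludwig05}, Haberl \cite{Haberl}, and Haberl and Parapatits \cite{HP}. They use these to evaluate a valuation on functions whose epigraphs are cones, recover $\zeta$ by differentiation, and conclude with a reduction to cone functions from \cite{CLM0}, which goes back to \cite{Ludwig12}. None of these steps is needed here. We cut the domain of $u$ into thin columns and apply to each column a diagonal map of determinant one that stretches its base to the unit cube. This flattens the column, and the rescaled function is close to a constant on the cube. Continuity then turns the sum over the columns into a Riemann sum. The argument covers the contravariant and the covariant case at once.

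The closest precedent for this method is due to Cavallina and Colesanti \cite{CC}, who determine simple, monotone, rigid motion invariant valuations by Riemann sums. They estimate each piece by monotonicity and the volume theorem; here rescaling takes the place of both. Degenerating diagonal maps, as in Lemma~\ref{vanish}, are a familiar tool for $\sln$ equivariant valuations on convex bodies. Two further ideas are adapted from \cite{CLM}: extracting monotonicity from the subadditivity of support functions (done there for cone functions) and treating measures through their cosine transforms. The easy direction of the theorems also follows \cite{CLM} and is included for completeness.

\section{Preliminaries}\label{prelim}

This section fixes notation and records the background that is used. The standard basis of $\Rn$ is $e_1,\dots,e_n$, the unit ball is $B$, and $\R^k$ is identified with the span of $e_1,\dots,e_k$.

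\subsection{Convex Bodies}

We use the following textbook facts; see Schneider \cite{Schneider}. The space $\Kn$ carries the Hausdorff metric, and convergence in $\Kn$ is equivalent to pointwise convergence of support functions. Support functions are exactly the sublinear functions on $\Rn$, and they add under Minkowski addition. For each $z$, the numbers $h(K,z)$, $h(\Pi K,z)$ and $h(\oD K,z)$ are continuous valuations in $K$. The operators $\Pi$ and $\oD$ are translation invariant and preserve inclusion, and $\Pi(\phi K)=\phi^{-t}\Pi K$ and $\oD(\phi K)=\phi\oD K$ for $\phi\in\sln$.

The remaining facts are needed only for Theorem~\ref{measure}. The surface area measure $S(K,\cdot)$ is a weakly continuous, translation invariant valuation on $\Kn$ whose total mass increases with $K$. It satisfies
\begin{equation}\label{sam}
h(\Pi K,z)=\tfrac12\int_{\sn}|y\cdot z|\d S(K,y),\qquad
\int_{\sn}g\d S(\phi K,\cdot)=\int_{\sn}g\circ\phi^{-t}\d S(K,\cdot)
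\end{equation}
for $\phi\in\sln$ and continuous, positively $1$-homogeneous $g:\Rn\setminus\{0\}\to\R$. Finally, a measure $\mu\in\mease$ is determined by its \emph{cosine transform} $z\mapsto\int_{\sn}|y\cdot z|\d\mu(y)$; see \cite[Section~3.5]{Schneider}.

\subsection{Convex Functions}

The set where $u\in\CV$ is finite is denoted by $\dom u$. The sublevel sets $\{u\le t\}$, $t\in\R$, are compact and convex, so $u$ attains its minimum. The indicator function $\Ind_A$ is $0$ on $A$ and $+\infty$ elsewhere. \emph{Epi-convergence}, written $u_j\eto u$, means that for every $x\in\Rn$,
\begin{itemize}
\item[(i)] $\liminf_j u_j(x_j)\ge u(x)$ for all sequences $x_j\to x$, and
\item[(ii)] $\lim_j u_j(x_j)=u(x)$ for some sequence $x_j\to x$.
\end{itemize}
Both conditions pass to subsequences, and (ii) follows from (i) if $u(x)=+\infty$. The next lemma is known (see \cite[Lemmas 5 and 8]{CLM0}); we give a proof.

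\begin{lemma}\label{levels}
Let $u_j\eto u$ in $\CV$ and $m=\min u$. There are $a>0$ and $b\in\R$ such that $u_j\ge a|\cdot|+b$ for all large $j$. For $t<m$, the sets $\{u_j\le t\}$ are eventually empty, and for $t>m$ they converge to $\{u\le t\}$.
\end{lemma}

\begin{proof}
Let $u(x_0)=m$ and choose $x_j\to x_0$ with $u_j(x_j)\to m$. Take $R>0$ such that $u>m+2$ on $x_0+R\,\sn$. By (i) and compactness, for large $j$ we have $u_j\ge m+2$ on $x_j+R\,\sn$ and $u_j\ge m-1$ on $x_j+RB$, while $u_j(x_j)\le m+1$. Convexity along rays from $x_j$ gives $u_j(x)\ge m-2+|x-x_j|/R$ for all $x$. This proves the first claim.

In particular, the sets $\{u_j\le t\}$ eventually lie in a fixed ball. By (i), all cluster points of sequences $y_j\in\{u_j\le t\}$ belong to $\{u\le t\}$, which settles the case $t<m$. By (ii), each point of $\{u<t\}$ is the limit of such a sequence. For $t>m$, these points are dense in $\{u\le t\}$ by convexity, and Hausdorff convergence follows.
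\end{proof}

For a linear subspace $E$, the \emph{projection} of $u\in\CV$ to $E$ is
$$
u_E(x)=\min_{y\in E^\perp}u(x+y),\qquad x\in E
$$
(compare \cite{BCF}). Thus $\{u_E\le t\}=\proj_E\{u\le t\}$. A \emph{box} in $E$ is a rectangular parallelepiped of the same dimension as $E$. We call $u$ \emph{regular over $E$} if $\dom u_E$ is a box in $E$ and $u_E$ is continuous on this box.

\begin{lemma}\label{dense}
For each subspace $E\ne\{0\}$, every $u\in\CV$ is an epi-limit of functions in $\CV$ that are regular over $E$.
\end{lemma}

\begin{proof}
Choose orthonormal coordinates with $E=\R^k$. Since $u$ is lower semicontinuous and bounded below, the convex Lipschitz functions $v_j(x)=\inf_y(u(y)+j|x-y|)$ increase pointwise to $u$. Put $u_j=v_j+\Ind_{[-j,j]^n}$. Its projection to $E$ has domain $[-j,j]^k$ and is Lipschitz there. Condition (ii) holds for constant sequences. If $x_j\to x$, then $\liminf_j u_j(x_j)\ge v_i(x)$ for each $i$, which gives (i).
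\end{proof}

\section{Valuations on Convex Functions}\label{examples}

We first check that the maps in the three theorems have the stated properties.

\begin{lemma}\label{average}
Let $k\ge1$ be an integer and $\zeta\in\D{k-1}$. Let $\Phi:\Kn\to\R$ be a continuous valuation such that, for some constant $c$, we have $|\Phi(K)|\le c\,r^k$ whenever $K\subseteq rB$. With $\Phi(\emptyset)=0$, the map
$$
u\mapsto\int_0^\infty\Phi(\{\zeta\circ u\ge s\})\d s
$$
is a finite, continuous valuation on $\CV$.
\end{lemma}

\begin{proof}
The integrand vanishes for $s>\sup\zeta$. For $0<s<\sup\zeta$, we have $\{\zeta\circ u\ge s\}=\{u\le t(s)\}$, where $t(s)$ is the largest solution of $\zeta(t)=s$. The integrand is left-continuous in $s$, hence measurable. It is a valuation in $u$, since sublevel sets turn $\wedge$ into union and $\vee$ into intersection.

Suppose that $u\ge a|\cdot|+b$ with $a>0$. Then $\{\zeta\circ u\ge s\}$ lies in the ball $\{x:\zeta(a|x|+b)\ge s\}$. Let $r(s)$ be its radius, or $0$ if it is empty. The layer cake formula in $\R^k$ shows that $\int_0^\infty r(s)^k\d s$ is a constant multiple of $\int_{\R^k}\zeta(a|x|+b)\d x$, which is finite because $\zeta\in\D{k-1}$. By Lemma~\ref{levels}, such a bound holds for each $u\in\CV$, and uniformly for large $j$ if $u_j\eto u$. In the latter case, the same lemma shows that the integrands converge unless $t(s)=\min u$, which happens for at most one $s$. Dominated convergence finishes the proof.
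\end{proof}

For $\zeta\in\D{n-2}$ and $u\in\CV$, the \emph{LYZ measure} $S(\os{\zeta\circ u},\cdot)\in\mease$ is defined in \cite{CLM} by requiring that
$$
\int_{\sn}g\d S(\os{\zeta\circ u},\cdot)=\int_0^\infty\int_{\sn}g\d S(\{\zeta\circ u\ge s\},\cdot)\d s
$$
for all even $g\in C(\sn)$. A map $\oY:\CV\to\mease$ is \emph{$\sln$ contravariant of degree $1$} if
$$
\int_{\sn}g\d\oY(u\circ\phi^{-1},\cdot)=\int_{\sn}g\circ\phi^{-t}\d\oY(u,\cdot)
$$
for all $u\in\CV$ and all $\phi$ and $g$ as in \eqref{sam}. It is \emph{decreasing} if $u\ge v$ implies $\oY(u,\sn)\le\oY(v,\sn)$.

\begin{lemma}\label{if}
The maps in Theorems \ref{contra}, \ref{co} and \ref{measure} are well defined and have the properties listed there. For $z\in\sn$ and $\zeta$ in the respective class,
\begin{equation}\label{explicit}
h(\Pi\os{\zeta\circ u},z)=\int_{z^\perp}\zeta(u_{z^\perp}(x))\d x,\qquad
h(\oD[\zeta\circ u],z)=\int_{\R z}\zeta(u_{\R z}(x))\d x.
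\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{average} to $\Phi(K)=h(\Pi K,z)$ with $k=n-1$, and to $\Phi(K)=h(K,z)$ with $k=1$. The resulting integrals are sublinear in $z$. Hence $\Pi\os{\zeta\circ u}$, $[\zeta\circ u]$ and $\oD[\zeta\circ u]$ are continuous Minkowski valuations, and the support function of the last one is $\int_0^\infty h(\oD\{\zeta\circ u\ge s\},\cdot)\d s$. Formula \eqref{bodies} and the layer cake formula give \eqref{explicit}.

For $g\in C(\sn)$, apply Lemma~\ref{average} with $k=n-1$ to $\Phi(K)=\frac12\int_{\sn}(g(y)+g(-y))\d S(K,y)$. The result is a positive linear functional of $g$ that vanishes on odd functions. By the Riesz representation theorem, the LYZ measure exists, and it is a weakly continuous valuation.

In all three cases, monotonicity and the behavior under translations and under $\sln$ are inherited, level set by level set, from $\Pi$, $\oD$ and $S$.
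\end{proof}

\section{Real-valued Valuations}

This section contains the main argument. Fix $1\le k\le n-1$, let $E=\R^k$, and write points of $\Rn$ as $(x,y)\in\R^k\times\R^{n-k}$. Throughout the section, $\oY:\CV\to\R$ is a continuous, translation invariant valuation such that
\begin{equation}\label{scaling}
\oY(u\circ\phi^{-1})=\lambda_1\cdots\lambda_k\,\oY(u)
\end{equation}
for all $u\in\CV$ and all $\phi=\diag(\lambda_1,\dots,\lambda_n)\in\sln$ with positive diagonal entries. With $W=[0,1]^k\times\{0\}$, define the continuous function $\zeta:\R\to\R$ by
$$\zeta(t)=\oY(\Ind_W+t).$$

\begin{lemma}\label{vanish}
If $\dom u$ lies in a hyperplane orthogonal to $e_i$ for some $i\le k$, then $\oY(u)=0$.
\end{lemma}

\begin{proof}
After a translation, $\dom u\subseteq e_i^\perp$. For $\lambda>0$, let $\phi$ have the diagonal entry $\lambda^{1-n}$ in position $i$ and $\lambda$ in all other positions. Then $u\circ\phi^{-1}=u(\cdot/\lambda)$, and \eqref{scaling} becomes
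$$\oY(u)=\lambda^{n-k}\,\oY(u(\cdot/\lambda)).$$
Since $u$ is coercive, $u(\cdot/\lambda)\eto\Ind_{\{0\}}+\min u$ as $\lambda\to0$; for (ii), use the points $\lambda x_0$ with $u(x_0)=\min u$. As $\oY$ is continuous and $k<n$, the right side tends to $0$.
\end{proof}

\begin{lemma}\label{riemann}
If $u\in\CV$ is regular over $E$ and the box $C=\dom u_E$ has edges parallel to the coordinate axes, then
$$\oY(u)=\int_C\zeta(u_E(x))\d x.$$
\end{lemma}

\begin{proof}
All boxes in this proof have edges parallel to the axes. For a box $Q\subseteq C$, set $u_Q=u+\Ind_{Q\times\R^{n-k}}$. Suppose that a hyperplane orthogonal to some $e_i$, $i\le k$, cuts $Q$ into boxes $Q'$ and $Q''$. Then $u_{Q'}\wedge u_{Q''}=u_Q$. The function $u_{Q'}\vee u_{Q''}$ belongs to $\CV$, because $u_E$ is finite on $C$, and its domain lies in the hyperplane. By Lemma~\ref{vanish}, we get $\oY(u_Q)=\oY(u_{Q'})+\oY(u_{Q''})$. Let $\cQ_m$ be the subdivision of $C$ into $m^k$ boxes obtained by dividing each edge into $m$ equal parts. Repeated cutting gives $\oY(u)=\sum_{Q\in\cQ_m}\oY(u_Q)$.

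We now rescale each term. Let $\alpha_Q$ be the affine map of $\R^k$ with positive diagonal linear part that takes $[0,1]^k$ onto $Q$, and set
$$
\rho_Q=V_k(Q)^{-1/(n-k)},\qquad w_Q(x,y)=u_Q(\alpha_Q(x),\rho_Q\,y).
$$
The map $(x,y)\mapsto(\alpha_Q(x),\rho_Q\,y)$ has a diagonal linear part of determinant one, whose first $k$ entries have product $V_k(Q)$. Translation invariance and \eqref{scaling} give $\oY(u_Q)=V_k(Q)\oY(w_Q)$, and so
\begin{equation}\label{sum}
\oY(u)=\sum_{Q\in\cQ_m}V_k(Q)\,\oY(w_Q).
\end{equation}

We claim that if boxes $Q_j\subseteq C$ converge to a single point $q$, then
\begin{equation}\label{blowup}
w_{Q_j}\eto\Ind_W+u_E(q).
\end{equation}
Note that $\rho_{Q_j}\to\infty$. To check (i), let $(x_j,y_j)\to(x,y)$. If $x\notin[0,1]^k$, then $w_{Q_j}(x_j,y_j)=+\infty$ for large $j$. If $y\ne0$, then $w_{Q_j}(x_j,y_j)\to+\infty$ by coercivity. If $(x,y)\in W$, we use that $w_{Q_j}\ge\min_{Q_j}u_E\to u_E(q)$. To check (ii), let $x\in[0,1]^k$ and choose $\eta_j\in\R^{n-k}$ with
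$$u(\alpha_{Q_j}(x),\eta_j)=u_E(\alpha_{Q_j}(x)).$$
The $\eta_j$ are bounded, since $\{u\le\max_Cu_E\}$ is compact. Hence $y_j=\eta_j/\rho_{Q_j}\to0$, and $w_{Q_j}(x,y_j)=u_E(\alpha_{Q_j}(x))\to u_E(q)$. This proves \eqref{blowup}.

It follows that
$$
\max_{Q\in\cQ_m}\big|\oY(w_Q)-\zeta\big(u_E(\alpha_Q(0))\big)\big|\to0\qquad\text{as }m\to\infty.
$$
Otherwise, by the compactness of $C$, the difference would stay away from zero along a sequence of boxes converging to a point $q\in C$. But along such a sequence both terms tend to $\zeta(u_E(q))$, by \eqref{blowup} and continuity. Thus the right side of \eqref{sum} differs by $o(1)$ from a Riemann sum of the continuous function $\zeta\circ u_E$ on $C$. Let $m\to\infty$.
\end{proof}

\section{Classification of Minkowski Valuations}

Let $\oZ:\CV\to\Kn$ be a continuous, translation invariant Minkowski valuation that is $\sln$ contravariant or covariant. To treat the two cases together, set
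$$
\begin{array}{llll}
k=n-1,\quad& E(z)=z^\perp,\quad& z_0=e_n\quad&\text{in the contravariant case},\\[2pt]
k=1,& E(z)=\R z,& z_0=e_1&\text{in the covariant case}.
\end{array}
$$
In both cases $E(z_0)=\R^k$.

\begin{lemma}\label{formula}
There is a continuous function $\zeta:\R\to\R$ such that
$$
h(\oZ(u),z)=\int_{\dom u_{E(z)}}\zeta(u_{E(z)}(x))\d x
$$
whenever $z\in\sn$ and $u\in\CV$ is regular over $E(z)$.
\end{lemma}

\begin{proof}
The map $\oY(u)=h(\oZ(u),z_0)$ is a continuous, translation invariant valuation. Let $\phi$ be as in \eqref{scaling}. In the contravariant case,
$$\oY(u\circ\phi^{-1})=h(\oZ(u),\phi^{-1}e_n)=\lambda_n^{-1}\oY(u)=\lambda_1\cdots\lambda_{n-1}\oY(u).$$
In the covariant case, $\oY(u\circ\phi^{-1})=h(\oZ(u),\phi^te_1)=\lambda_1\oY(u)$. So \eqref{scaling} holds, and we let $\zeta$ be the function from Lemma~\ref{riemann}.

Given $z$ and $u$, choose $\vartheta\in\operatorname{SO}(n)$ such that $\vartheta z_0=z$ and $\vartheta e_1,\dots,\vartheta e_k$ are parallel to the edges of the box $\dom u_{E(z)}$. Since $\vartheta^{-t}=\vartheta$, we have $h(\oZ(u),z)=\oY(u\circ\vartheta)$ in both cases. Now apply Lemma~\ref{riemann} to $u\circ\vartheta$, whose projection to $\R^k$ is $u_{E(z)}\circ\vartheta$.
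\end{proof}

The properties of $\zeta$ are read off from three test functions.

\begin{lemma}\label{zeta}
The function $\zeta$ from Lemma~\ref{formula} belongs to $\D{k-1}$.
\end{lemma}

\begin{proof}
For $u=\Ind_{[0,1]^n}+t$, Lemma~\ref{formula} gives
$$2\zeta(t)=h(\oZ(u),z_0)+h(\oZ(u),-z_0)\ge0.$$

Next, let $t\in\R$ and $r>0$, and consider
$$
u(x_1,\dots,x_n)=t+x_1+x_2+\Ind_{[0,r]^2\times[0,1]^{n-2}}(x_1,\dots,x_n).
$$
Put $z_1=e_1$, and put $z_2=-e_2$ in the contravariant case and $z_2=e_2$ in the covariant case. The projections of $u$ to $E(z_1)$ and to $E(z_2)$ have the form $t+\sigma$, where $\sigma\in[0,r]$ is one of the first two coordinates. Its projection to $E((z_1+z_2)/\sqrt2)$ is $t+\sqrt2\,\sigma$, where $\sigma\in[0,\sqrt2\,r]$ is the coordinate along $(e_1+e_2)/\sqrt2$. In the contravariant case there are also the coordinates $x_3,\dots,x_n$, which range over a unit cube. By Lemma~\ref{formula} and homogeneity,
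$$
h(\oZ(u),z_1)=h(\oZ(u),z_2)=\int_t^{t+r}\zeta(s)\d s,\qquad h(\oZ(u),z_1+z_2)=\int_t^{t+2r}\zeta(s)\d s.
$$
Support functions are subadditive, so
$$\int_{t+r}^{t+2r}\zeta(s)\d s\le\int_t^{t+r}\zeta(s)\d s.$$
Given $t<t'$, iterate this inequality $m$ times with $r=(t'-t)/m$, divide by $r$, and let $m\to\infty$. This gives $\zeta(t')\le\zeta(t)$.

Finally, the functions $u_j=|\cdot|+\Ind_{[-j,j]^n}$ epi-converge to the Euclidean norm. Hence
$$
\int_{\R^k}\zeta(|x|)\d x=\lim_{j\to\infty}\int_{[-j,j]^k}\zeta(|x|)\d x=\lim_{j\to\infty}h(\oZ(u_j),z_0)=h(\oZ(|\cdot|),z_0)<\infty.
$$
In polar coordinates, this says that $\int_0^\infty t^{k-1}\zeta(t)\d t<\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{contra} and \ref{co}}

One direction, together with monotonicity, is Lemma~\ref{if}. For the other, let $\oZ$ be given and take $\zeta$ from Lemma~\ref{formula}. By Lemma~\ref{zeta}, we have $\zeta\in\D{n-2}$ in the contravariant case and $\zeta\in\D0$ in the covariant case. Let $\oZ_\zeta(u)$ denote $\Pi\os{\zeta\circ u}$ or $\oD[\zeta\circ u]$, respectively, and fix $z\in\sn$. Lemma~\ref{formula} and \eqref{explicit} show that
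$$h(\oZ(u),z)=h(\oZ_\zeta(u),z)$$
for all $u$ that are regular over $E(z)$. Both sides are continuous in $u$, so Lemma~\ref{dense} extends the identity to $\CV$. Since $z$ was arbitrary, $\oZ=\oZ_\zeta$.\qed

\section{Classification of Measure-valued Valuations}

The measure-valued case reduces to Theorem~\ref{contra}.

\subsection{Proof of Theorem \ref{measure}}

By Lemma~\ref{if}, only the representation remains to be shown. Given $\oY$ as in the theorem, define $\oZ:\CV\to\Kn$ by
$$h(\oZ(u),z)=\tfrac12\int_{\sn}|y\cdot z|\d\oY(u,y).$$
The right side is sublinear in $z$, and $\oZ$ is a continuous, translation invariant Minkowski valuation. The contravariance of $\oY$, applied to $g(y)=|y\cdot z|$, gives $h(\oZ(u\circ\phi^{-1}),z)=h(\oZ(u),\phi^{-1}z)$. Thus $\oZ$ is $\sln$ contravariant. By Theorem~\ref{contra}, there is $\zeta\in\D{n-2}$ with $\oZ(u)=\Pi\os{\zeta\circ u}$ for all $u$. By \eqref{sam} and the definition of the LYZ measure, this means that the even measures $\oY(u,\cdot)$ and $S(\os{\zeta\circ u},\cdot)$ have the same cosine transform. They are therefore equal.\qed

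\end{document}
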